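\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Aut}{{\rm Aut}\,}
\newenvironment{pf}{\noindent{\sl Proof.}}{\hfill$\square$\medskip}

\title{Finite simple automorphism groups\\ of maps of every symmetry type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Jones determined the non-abelian finite simple automorphism groups in each of the $14$ classes of edge-transitive maps. We remove the hypothesis of edge-transitivity: for every map $\N$ we determine which of these groups occur as $\Aut\M$ with $\M/\Aut\M\cong\N$. If $\N$ is finite and has more than one edge then they all occur, except that $U_3(3)$ and $U_3(2^e)$ are missing when $\N$ has two flags.
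\end{abstract}

\section{Introduction}

This paper decides, for every map $\N$ and every non-abelian finite simple group $G$, whether some map $\M$ has $\Aut\M\cong G$ and $\M/\Aut\M\cong\N$. The answer is Theorem~\ref{main} for finite $\N$, and Theorem~\ref{infinite} in general. We begin with what was known. Throughout, $G$ is a non-abelian finite simple group, and we use the notation of~\cite{ATLAS}.

The quotient $\M/\Aut\M$ is the {\em symmetry type\/} of $\M$ (see~\cite{CDHT, OPW}). Let $\G(\N)$ be the set of automorphism groups of maps of symmetry type $\N$. If $\N$ has one flag then $\M$ is regular, and $G\in\G(\N)$ if and only if $G$ has a {\em Mazurov triple}, that is, three generating involutions of which two commute. By work of Nuzhin, Mazurov and others, with a correction found by Ma\v caj (see~\cite[Theorem~1.1]{Jon}), the groups without such a triple are those in
\[{\mathbb M}=\{L_3(q), U_3(q), L_4(2^e), U_4(2^e), U_4(3), U_5(2), A_6, A_7, M_{11}, M_{22}, M_{23}, McL\}.\]
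For chiral maps, Leemans and Liebeck~\cite{LL} and Breda d'Azevedo and Catalano~\cite{BC} showed that the missing groups are those in
\[{\mathbb L}=\{L_2(q), L_3(q), U_3(q), A_7\}.\]
Jones~\cite{Jon} extended these results to all $14$ types with one edge, the edge-transitive classes of Graver and Watkins~\cite{GW}. Below, $\sigma$ stands for the empty symbol, $*$ or $P$.

\begin{thm}[Jones]\label{jones}
If $\N$ has one edge, then $G\in\G(\N)$ if and only if $G$ is not listed against $\N$ in the upper part of Table~\ref{tab}.
\end{thm}

For a general type, Hubard and Moch\'an~\cite{HM} described the groups acting with a given quotient, without requiring them to be full automorphism groups. Only recently did Lek\v se~\cite{Lek} prove that every finite $\N$ is the symmetry type of a finite maniplex. (She also treats rank $4$, and reports related work with Toledo.) The automorphism groups in her construction are solvable. We call a map {\em non-degenerate\/} if it is a maniplex, that is, if it has no boundary, no free edges, and no vertices or faces of valency $1$.

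There is just one map with two flags and two edges, denoted by $2_{02}$ in~\cite{OPW}. Maps of this type are edge-biregular in the sense of~\cite{RJ}. Our main result is the following.

\begin{thm}\label{main}
Let $\N$ be any finite map. Then $G\in\G(\N)$ if and only if $G$ is not isomorphic to a group listed against $\N$ in Table~\ref{tab}. Whenever $G\in\G(\N)$, it is realised by a non-degenerate map.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
$\N$ & Groups $G\notin\G(\N)$\\
\hline\hline
$1$ & $\mathbb M$\\
$2^{\sigma}$ & $U_3(3)$\\
$2^{\sigma}{\rm ex}$ & $\mathbb L$\\
$3$, $4^{\sigma}$ & none\\
$5^{\sigma}$ & $L_2(q)$\\
\hline
$2_{02}$ & $U_3(3)$, $U_3(2^e)$\\
every other finite map & none\\
\hline
\end{tabular}
\caption{The simple groups missing from each symmetry type.}
\label{tab}
\end{table}

Thus only eleven finite types omit any simple group. In particular, for each $k\ge 3$ every $G$ is the automorphism group of a map with exactly $k$ orbits on flags. The row for $2_{02}$ rests on a result of independent interest: {\em $G$ is generated by two Klein four-groups if and only if it is not $U_3(3)$ or $U_3(2^e)$}.

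The finiteness of $\N$ can also be removed. Recall that maps correspond to conjugacy classes of subgroups of $\Gamma=V_4*C_2$.

\begin{thm}\label{infinite}
Let $\N$ be any map, with map subgroup $N\le\Gamma$. Then $G\in\G(\N)$ if and only if $G$ is a quotient of $N$ and neither of the following holds:
\begin{itemize}
\item[\rm(a)] $N\cong C_2*C_{\infty}$, $N_{\Gamma}(N)\ne N$ and $G\in\mathbb L$;
\item[\rm(b)] $N\cong F_2$, some element of $\Gamma$ inverts both members of a basis of $N$, and $G\cong L_2(q)$.
\end{itemize}
\end{thm}

The quotient condition is explicit. A virtually cyclic $N$ has no quotient $G$. If $N$ is $V_4*C_2$, $C_2*C_2*C_2$ or $V_4*V_4$, the non-quotients are listed in rows $1$, $2^{\sigma}$ and $2_{02}$ of the table. Every other $N$ maps onto every $G$, by Lemmas~\ref{pair} and~\ref{invs}. In Theorem~\ref{infinite} we do not claim non-degeneracy, and in neither theorem do we claim that the maps are polytopal.

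From Theorem~\ref{jones} we use only the rows $1$, $2^{\sigma}{\rm ex}$ and $5^{\sigma}$, and the fact that $U_3(3)$ occurs in class~$3$. Sections~\ref{alg}--\ref{many} give a uniform construction for types with at least three flags. Sections~\ref{two}--\ref{higher} deal with $2_{02}$, and Section~\ref{inf} with infinite maps.

\section{Algebraic map theory}\label{alg}

As in~\cite[\S2]{Jon}, a map $\N$ is a transitive action of
\[\Gamma=\langle R_0,R_1,R_2\mid R_i^2=(R_0R_2)^2=1\rangle=E*\langle R_1\rangle,\qquad E=\langle R_0,R_2\rangle,\]
on a set $\Phi$ of flags. It is non-degenerate when no $R_i$ and no $R_iR_j$ ($i\ne j$) fixes a flag. Let $k=|\Phi|$, let $N$ be the stabiliser of a flag $\phi_0$, and let $A=\Aut\N$, which acts freely on $\Phi$. Then $G\in\G(\N)$ if and only if some epimorphism $N\to G$ has a kernel $M$ with $N_{\Gamma}(M)=N$.

We use an auxiliary connected graph $Y$, on which $A$ acts. Its {\em nodes\/} are the orbits of $E$ on $\Phi$, and its {\em links\/} are the $2$-cycles of $R_1$. A link joins the nodes containing its two flags, and may be a loop. The flags in a node $v$ have a common stabiliser $E_v\le E$. A {\em site\/} is either a node with $E_v\ne 1$, or a {\em fixed flag}, meaning one fixed by $R_1$. A site fixed by a non-identity element of $A$ must be a two-flag node.

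Let $c$ be the cycle rank of $Y$, let $\tau$ be the number of sites, let $n_1$ be the number of one-flag nodes, and put $r=c+\tau$. By Bass--Serre theory, $N$ is the free product of $F_c$, a copy of $V_4$ for each one-flag node, and a copy of $C_2$ for each other site. For finite $\N$, counting nodes and links gives
\begin{equation}\label{count}
k=4c+2\tau+n_1-4\le 4r-4.
\end{equation}

We construct coverings by the standard method of voltages (see~\cite{MNS}). For each subgroup of $E$ fix a projection of $E$ onto it, and let $\pi_v$ be the projection onto $E_v$. An {\em assignment\/} $\theta$ consists of elements $g_{\phi}\in G$ with $g_{\phi R_1}=g_{\phi}^{-1}$, and homomorphisms $h_v:E_v\to G$. It defines an action of $\Gamma$ on $G\times\Phi$ by
\[(g,\phi)R_1=(gg_{\phi},\phi R_1),\qquad (g,\phi)R=(g\,h_v(\pi_vR),\phi R)\quad(R\in E,\ \phi\in v).\]
The equation $(1,\phi)\gamma=(\theta_{\phi}(\gamma),\phi)$ defines a homomorphism $\theta_{\phi}$ from the stabiliser of $\phi$ to $G$. The {\em kernel\/} of $\theta$ is $M=\ker\theta_{\phi_0}$.

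The {\em value\/} $t_s$ of a site $s$ is $g_{\phi}$ for a fixed flag $\phi$, the image of the generator of $E_v$ for a two-flag node $v$, and $h_v(R_0)$ for a one-flag node $v$. Values will be involutions. At a one-flag node we extend the value to an embedding $h_v$, chosen arbitrarily unless otherwise stated. This is possible because the Sylow $2$-subgroups of $G$ are neither cyclic nor quaternion, so that each involution lies in a four-group.

Call a two-flag node and a fixed flag within it {\em mates}. For $k\ge 3$ a site has at most one mate, a two-flag node has no loop, and a one-flag node has no fixed flag. The covering is then non-degenerate provided loops have non-trivial voltage and mates have different values. We call such assignments {\em admissible}.

A {\em walk\/} may traverse links and visit sites at its current node. Its {\em voltage\/} $\theta(W)$ is the product of the corresponding elements $g_{\phi}$ and $t_s$. A closed walk $W$ at $v$ is traced from any $\phi\in v$ by a word $\gamma$ with $\theta_{\phi}(\gamma)=\theta(W)$, where we move within a node $u$ by elements of $\ker\pi_u$. For $a\in A$, the same word traces $aW$ from $a\phi$.

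Suppose that the $\theta_{\phi}$ are surjective. We say that $a\in A$ {\em lifts\/} if $\ker\theta_{a\phi}=\ker\theta_{\phi}$, a condition independent of $\phi$. In that case, for each node $v$ there is some $\alpha\in\Aut G$ with
\begin{equation}\label{lift}
\theta(aW)=\alpha(\theta(W))\quad\hbox{for all closed walks $W$ at $v$.}
\end{equation}
Similarly, if two assignments have the same kernel, then their voltages on closed walks at $v$ differ by an automorphism of $G$. We call $\theta$ {\em rigid\/} if the $\theta_{\phi}$ are surjective and no $a\ne 1$ lifts.

Rigidity alone is not enough, since $N$ need not be normal in $N_{\Gamma}(M)$. The next lemma deals with this.

\begin{lemma}\label{orbit}
If $\theta$ is rigid, then either $N_{\Gamma}(M)=N$, or $M$ is the kernel of the action of $N$ on an orbit of length at least $5$ in $\Phi$. Hence, for finite $k$, any family of at least $k/5$ rigid assignments with distinct kernels contains one with $N_{\Gamma}(M)=N$.
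\end{lemma}

\begin{pf}
Let $\gamma\in N_{\Gamma}(M)\setminus N$ and $\phi=\phi_0\gamma$. The stabiliser $N^{\gamma}$ of $\phi$ contains $\ker\theta_{\phi}=M^{\gamma}=M$ with index $|G|$. If $N$ fixes $\phi$ then $N=N^{\gamma}$, so $\phi=a\phi_0$ for some $a\ne 1$ in $A$, and $a$ lifts. This is false, so $N/M\cong G$ acts non-trivially, and hence faithfully, on $\phi N$. Such an orbit has at least five points, and there are at most $(k-1)/5$ of them.
\end{pf}

\section{Generating sets}\label{gens}

\begin{lemma}\label{pair}
There are an element $x$, an involution $y$, and a proper subgroup $H$ containing $x$ and generated by involutions, such that $G=\langle x,y\rangle$. We may take $H$ dihedral with rotation subgroup $\langle x\rangle$ if $G\ne U_3(3)$, and $H\cong L_2(7)$ if $G=U_3(3)$.
\end{lemma}

\begin{pf}
Malle, Saxl and Weigel~\cite{MSW} proved that every $G\ne U_3(3)$ is generated by a strongly real element and an involution. In $U_3(3)$, an element $x$ of order $7$ lies in a unique maximal subgroup $H\cong L_2(7)$ (see~\cite{ATLAS}), and $y$ can be any involution outside $H$.
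\end{pf}

We keep this meaning of $x$, $y$ and $H$. Note that $x$ has order at least $3$, and that $H$ has at least three involutions.

\begin{lemma}\label{invs}
{\rm(a)} If $G\ne U_3(3)$, then $G$ is generated by involutions $t_1,t_2,t_3$ such that no automorphism transposes $t_1$ and $t_2$ and fixes $t_3$.

{\rm(b)} In $U_3(3)$ there are distinct involutions $t_1,t_2,t_3$ admitting no such automorphism, and a four-group $V\ni t_1$, such that $\langle V,t_2,t_3\rangle=U_3(3)$.

{\rm(c)} Every $G$ is generated by involutions $t_1,\ldots,t_4$, distinct except that possibly $t_3=t_4$, on which no automorphism induces a double transposition.
\end{lemma}

\begin{pf}
(a) Let $u$ be an involution inverting $x$. Both $(u,ux,y)$ and $(ux,ux^2,y)$ generate $G$. An automorphism of the forbidden kind for either triple inverts $x$ and fixes $y$, so it is uniquely determined. It cannot send $ux$ to both $u$ and $ux^2$, so one of the two triples will do.

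(b) Apply (a) to the maximal subgroup $L_2(7)$. The involution $t_1$ commutes with four other involutions there, but with six in $U_3(3)$.

(c) If $G\ne U_3(3)$, use (a) with $t_4=t_3$, as in~\cite[Lemma~3.4]{Jon}. For $U_3(3)$ this is the statement that it occurs in class $3$~\cite[Theorem~9.1]{Jon}. The four generators are distinct involutions because three do not suffice (Lemma~\ref{neg}).
\end{pf}

Part (a) reproves the existence statement for class $2$ in Theorem~\ref{jones}, without the computer search used there for $U_4(3)$. It also repairs a step in the arXiv version of~\cite[Theorem~7.1]{Jon}, which assumes that no automorphism of $L_3(q)$ or $U_3(q)$ inverts $x$ and fixes $y$. For these groups such an automorphism always exists.

\begin{lemma}\label{quad}
The group $G$ is generated by distinct elements $z_1=1,z_2,z_3,z_4$, not all inverted by one automorphism, such that $z_iz_j^{-1}$ is an involution if and only if $\{i,j\}=\{1,3\}$ or $\{2,3\}$.
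\end{lemma}

\begin{pf}
There is a generating pair $w,z$ with $w$ strongly real of order at least $3$. If $G\ne U_3(3)$, take $x,y$. Otherwise take $w$ of order $3$ in $H$, and $z$ of order $7$ in a conjugate of $H$ not containing $w$.

The coset $z\langle w\rangle$ contains at most one involution, since the product of two would generate a normal subgroup of $G$. So we may assume that neither $z$ nor $zw^{-1}$ is an involution. At most one automorphism $\alpha$ inverts both $w$ and $z$. If $\alpha$ exists, it cannot fix all the involutions inverting $w$, so choose one, $u$, which it moves. If not, choose any such $u$. In either case $u$ does not invert $z$, since conjugation by $u$ would then be $\alpha$. Thus $(zu)^2\ne 1$, and we can take $(1,w,u,z)$.
\end{pf}

\section{Maps with at least three flags}\label{many}

\begin{thm}\label{big}
If $3\le k<\infty$ and $\N$ is not one of the maps $5^{\sigma}$, then every $G$ is the automorphism group of a non-degenerate map of symmetry type $\N$.
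\end{thm}

\begin{pf}
We first note that $r\ge 3$. Otherwise (\ref{count}) leaves two possibilities. One is $c=2$ and $\tau=0$, giving the maps $5^{\sigma}$. The other is $k=3$ and $\tau=1$, which is impossible because a map with three flags has at least two nodes, all of them sites. By Lemma~\ref{orbit} it is enough to find at least $k/5$ admissible rigid assignments with distinct kernels. By (\ref{count}), $r-1$ will always do.

\medskip\noindent{\bf Case 1: $Y$ is a tree.}
Give every link voltage $1$. If $a$ lifts, then (\ref{lift}) gives $\alpha(t_s)=t_{as}$ for every site $s$. The group $A$ fixes the central node or link of $Y$, so it embeds in $V_4$. A non-identity element fixes at most one node, since otherwise it would fix a path and its flags. It therefore fixes at most one site, and none if $|A|=4$.

If $\tau=3$ then $k=2+n_1\le 5$, so one assignment suffices, and $n_1\ge 1$. Either $A=1$, or $A$ has order $2$, transposes two one-flag nodes and fixes the third site. Use Lemma~\ref{invs}(a) or (b), with $t_1$ (and $V$) at a one-flag node, and with $t_3$ at the fixed site if $A\ne 1$.

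If $\tau\ge 4$, there are four sites on which each non-identity element of $A$ acts as a double transposition. Give them the values in Lemma~\ref{invs}(c), with $t_3$ and $t_4$ not on mates. Every completion is rigid. Exchanging $t_1$ with $t_2$ and $t_3$ with $t_4$ changes the kernel, and each further site has at least two admissible values. This gives $2^{\tau-3}\ge(3\tau-4)/5\ge k/5$ kernels.

\medskip\noindent{\bf Case 2: $c\ge 1$, and some site $s$ is a one-flag node or a fixed flag.}
Give a spanning tree voltage $1$, one further link voltage $x$, and the remaining links voltages $x^{\pm 1}$. Put $t_s=y$, and give the other sites admissible values in $H$.

For a site $s'$, let $G(s')$ be the group of voltages of the closed walks at its node which visit no other site. Then
\begin{equation}\label{mark}
G(s)=G,\qquad G(s')\le H\quad(s'\ne s).
\end{equation}
By (\ref{lift}), any $a$ which lifts must fix $s$, so $a=1$. There are at least $2^{r-2}\ge r-1$ such assignments. Their kernels are distinct, since they agree on closed walks with voltages $x$ and $y$.

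\medskip
In the remaining cases there are no one-flag nodes and no fixed flags, so every node has valency $2$ or $4$. There are at least two nodes, since $k\ge 3$ and $\N\ne 5^{\sigma}$.

\medskip\noindent{\bf Case 3: there is a two-flag node or a loop.}
Delete the loops and regard each as a site, whose value is its voltage and will be an involution. Let $Y'$ be the resulting graph, with cycle rank $c'$ and $\tau'\ge 1$ sites, so that $c'+\tau'=r$. Its valencies are even, so it has no bridges and $c'\ge 1$. The sites correspond to its nodes of valency $2$.

Choose a site $s$, at a node $v$ with links $e$ and $e'$. Then $Y'-v$ is connected, of cycle rank $c'-1$. The stabiliser of $s$ in $A$ is either trivial, or generated by an involution $a$ transposing $e$ and $e'$. If it is trivial, ignore the conditions on $a$ below. Give voltage $1$ to $e'$ and to a spanning tree of $Y'-v$, and give $e$, directed away from $v$, voltage $x$. Let $W$ leave $v$ along $e$, follow a path $P$ in this tree, and return along $e'$. Then
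\[\theta(W)=x,\qquad\theta(aW)=\theta(aP)x^{-1}.\]

Suppose that $\tau'=1$, so that $c'\ge 2$ and $|A|\le 2$. Give the other $c'-1$ links voltages in $\langle y\rangle$, not all trivial. Closed walks in $Y'$ now generate $G$, so at most one $\alpha$ satisfies (\ref{lift}) for them. Moreover $\alpha\ne 1$, since $x^2\notin\langle y\rangle$. Thus $\alpha$ moves at least two involutions, and taking either as $t_s$ makes $\theta$ rigid. (If there is no $\alpha$, any involution will do.) This gives at least $2(2^{c'-1}-1)\ge c'=r-1$ kernels.

Now suppose that $\tau'\ge 2$. Give the other $c'-1$ links voltages in $\langle x\rangle$ such that $\theta(aP)\ne x^2$. Since $\theta(aP)$ depends homomorphically on these voltages and $x^2\ne 1$, at least half of all choices qualify. So there are at least $\lceil 3^{c'-1}/2\rceil\ge c'$ of them. Put $t_s=y$, and give the other sites values in $H$. Then (\ref{mark}) holds, so only $1$ and $a$ can lift. If $a$ lifts, then $\alpha$ is determined by $\alpha(y)=y$ and $\alpha(x)=\theta(aW)\ne x$.

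Take a site $s'\ne s$. Applying (\ref{lift}) to the walk which goes along the tree to $s'$ and back gives
\[\alpha(t_{s'})=u\,t_{as'}u^{-1},\]
where $u\in\langle x\rangle$ is independent of the site values. If $as'\ne s'$, we can choose $t_{s'}\in H$ to violate this. If $as'=s'$ we can do so too, since otherwise $\alpha$ would act on $H$ as conjugation by $u$, and would fix $x$. By (\ref{mark}), different choices of $s$ give different kernels, so we obtain at least $\tau'c'\ge r-1$ kernels.

\medskip\noindent{\bf Case 4: $Y$ is $4$-valent and has no loops.}
Let $Y$ have $n=k/4$ nodes, so that $c=n+1$. There are no bridges, so a node has valency $4$ in one block of $Y$ or valency $2$ in each of two. Let $Q$ be an end block ($Q=Y$ if there is only one block). It has $n_0\ge 1$ nodes of valency $4$, and cycle rank $n_0+1$. Outside $Q$, give the links of a spanning tree voltage $1$, and the other $n-n_0$ links arbitrary voltages in $\langle x\rangle$.

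Choose a node $v$ of valency $4$ in $Q$. Call another such node $w$ a {\em partner\/} of $v$ if it lies on every cycle through $v$. In that case each component of $Q-\{v,w\}$ is joined to $v$ by exactly one link, and is also joined to $w$, because $Q$ is a block. Hence $Q$ consists of four branches from $v$ to $w$, each with one link at $v$ and one at $w$. It follows that $v$ is a partner of $w$. Also $v$ has no other partner, since any third node is avoided by a cycle through two of the branches.

Number the flags of $v$ from $1$ to $4$. If $v$ has a partner $w$, this numbers the branches. At most four elements of $A$ take $v$ to $w$, and there are six transpositions, so we can choose the numbering so that none of these elements induces $(1\,2)$ on the branches. Give the links leaving $v$ the voltages $z_1,\ldots,z_4$ of Lemma~\ref{quad}, and give all other links of $Q$ voltage $1$. For $i\ne j$ there is a cycle leaving $v$ by flag $i$ and returning by flag $j$, and its voltage is $z_iz_j^{-1}\ne 1$.

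Suppose that $a\ne 1$ lifts. It preserves $Q$, the only block whose closed walks generate $G$. If $av=v$, then $a$ permutes the flags of $v$ without fixed points, and by (\ref{lift}) it preserves the set of pairs $\{\{1,3\},\{2,3\}\}$. This is impossible.

So $w=av\ne v$. The cycles in $Q$ with non-trivial voltage are exactly those through $v$, so $w$ is the partner of $v$. Hence $aw=v$, and $a$ induces a permutation $\pi$ of the branches, reversing their direction. Now (\ref{lift}) gives
\[\alpha(z_iz_j^{-1})=z_{\pi i}^{-1}z_{\pi j}.\]
Comparing orders shows that $\pi=1$ or $(1\,2)$, and the latter was excluded. Taking $j=1$, we see that $\alpha$ inverts every $z_i$, a contradiction. Thus $\theta$ is rigid.

Exchanging the numbers $3$ and $4$ changes the kernel, and two different nodes $v$ can give the same kernel only if they are partners. We therefore obtain at least $n_0\,3^{n-n_0}\ge n=k/4$ kernels.
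\end{pf}

\section{The class $2_{02}$}\label{two}

Here $Y$ consists of two one-flag nodes and a link, so $N\cong V_4*V_4$. Call a generating pair of four-groups $V,V'\le G$ {\em good\/} if there is an isomorphism $\lambda:V\to V'$ such that no automorphism of $G$ restricts to $\lambda$ on $V$ and to $\lambda^{-1}$ on $V'$. A good pair gives a rigid assignment, and hence, by Lemma~\ref{orbit}, a non-degenerate map of type $2_{02}$ with automorphism group $G$.

\begin{thm}\label{fours}
The groups $U_3(3)$ and $U_3(2^e)$ are not quotients of $V_4*V_4$. Every other $G$ has a good pair.
\end{thm}

The first statement follows from a standard count of fixed vectors.

\begin{lemma}\label{neg}
Neither $U_3(3)$ nor $U_3(2^e)$ is a quotient of $V_4*V_4$. Also $U_3(3)$ is not generated by three involutions {\rm(Wagner~\cite{Wag})}.
\end{lemma}

\begin{pf}
The group $U_3(3)$ has an irreducible character of degree $7$ with value $3$ on all involutions~\cite{ATLAS}. The fixed spaces of an involution and of a four-group thus have codimensions $2$ and $3$. So three involutions, or two images of $V_4$, fix a non-zero vector. In $SU_3(2^e)$ all involutions are transvections, and commuting ones have the same centre. Two images of $V_4$ therefore fix any vector orthogonal to their two centres.
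\end{pf}

\begin{lemma}\label{bad}
If a generating pair $V,V'$ is not good, then some automorphism of $G$ centralises $V$ and permutes the involutions of $V'$ cyclically, and likewise with $V$ and $V'$ exchanged. In particular, the nine products of an involution in $V$ with one in $V'$ all have the same order.
\end{lemma}

\begin{pf}
Identify $V$ with $V'$ by a fixed isomorphism. For each $\lambda\in\Aut V\cong S_3$, let $\alpha_{\lambda}$ be the automorphism restricting to $\lambda$ and $\lambda^{-1}$. Then $\alpha_{\lambda}\alpha_1$ acts on $(V,V')$ as $(\lambda^{-1},\lambda)$. Products of those with $\lambda$ a transposition give $(\rho,\rho)$ for each $3$-cycle $\rho$. Multiplying by $(\rho^{-1},\rho)$ gives $(1,\rho^2)$.
\end{pf}

We use Bender's theorem~\cite{Ben} in the following form. If the commuting graph on the involutions of $G$ is disconnected, then the stabiliser of a component is strongly embedded, so $G$ is $L_2(q)$, $Sz(q)$ or $U_3(q)$ with $q$ even.

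\begin{lemma}\label{maz}
If $G\notin\mathbb M$ then $G$ has a good pair.
\end{lemma}

\begin{pf}
Suppose not. There is a four-group $V$ for which the set $\mathcal T$ of involutions $t$ with $\langle V,t\rangle=G$ is non-empty. Fix an involution $v\in V$. If $t\in\mathcal T$ commutes with an involution $w\ne t$, then Lemma~\ref{bad}, applied to $V$ and $\langle t,w\rangle$, shows that $w\in\mathcal T$ and that $vw$ and $vt$ have the same order. Since $v\notin\mathcal T$, the commuting graph is disconnected. As $U_3(q)\in\mathbb M$, we have $G=L_2(q)$ or $Sz(q)$ with $q$ even.

In these groups all involutions are conjugate, and the involutions of each Sylow $2$-subgroup are central in it. The Sylow $2$-subgroup $S$ containing $V$ permutes the others transitively. Hence $vw$ has the same order for all involutions $w\notin S$. This is false, since $G$ has dihedral subgroups of order $2(q-1)$ and of order $2(q+1)$ or $2(q+\sqrt{2q}+1)$.
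\end{pf}

For most groups in $\mathbb M$ we start from a subgroup $K=\langle V,t\rangle$, where $V$ is a four-group and $t$ is an involution. Call $(V,t)$ {\em uneven\/} if the three products of $t$ with the involutions of $V$ do not all have the same order. Call an involution $w$ {\em suitable\/} if it commutes with $t$ and lies in no maximal subgroup of $G$ containing $K$. If $w$ is suitable, then $V$ and $\langle t,w\rangle$ generate $G$. If also $(V,t)$ is uneven, this pair is good by Lemma~\ref{bad}.

\begin{lemma}\label{uneven}
The groups $SO_3(q)\cong PGL_2(q)$ for odd $q$, $L_2(11)$ and $S_6$ are generated by uneven pairs $(V,t)$.
\end{lemma}

\begin{pf}
Let $d_1,d_2,d_3\in\F_q^*$ have sum $1$, and give $\F_q^3$ the form $\sum d_iX_i^2$. Let $V$ be generated by the half-turns $s_i$ about the coordinate axes, and let $t$ be the half-turn about $(1,1,1)$. Then $s_it$ has trace $4d_i-1$.

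Take $d_1=(\zeta+\zeta^{-1}+2)/4$, where $\zeta\in\F_{q^2}$ has order $q+1$, and take $d_2=1$ and $d_3=-d_1$. Then $s_1t$ has order $q+1$, and $s_2t$ has order the characteristic of $\F_q$. By Dickson's list of subgroups, they generate $PGL_2(q)$.

For $q=11$, take $(d_1,d_2,d_3)=(9,9,5)$ instead. These are squares, so the four half-turns lie in $\Omega_3(11)\cong L_2(11)$. The products have orders $6$, $6$ and $5$, so they lie in no proper subgroup.

In $S_6$ take $V=\langle(1\,2),(3\,4)(5\,6)\rangle$ and $t=(2\,3)(4\,5)$. Two of the products have orders $6$ and $5$, and the group generated is $2$-transitive and contains a transposition.
\end{pf}

\section{Alternating groups}

\begin{lemma}
The groups $A_6$ and $A_7$ have good pairs.
\end{lemma}

\begin{pf}
In $A_6$ take
\[V=\langle(1\,2)(3\,4),(1\,3)(2\,4)\rangle,\qquad V'=\langle(1\,5)(3\,4),(2\,6)(3\,4)\rangle.\]
The products include a $3$-cycle and a $5$-cycle. In $A_7$ take
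\[V=\langle(1\,2)(3\,4),(1\,2)(5\,6)\rangle,\qquad V'=\langle(2\,3)(4\,5),(4\,5)(6\,7)\rangle.\]
The products include elements of orders $5$ and $6$. In each case $\langle V,V'\rangle$ is primitive and contains a $3$-cycle, so it is the alternating group. Lemma~\ref{bad} now applies.
\end{pf}

\section{Sporadic simple groups}

\begin{lemma}\label{spor}
The groups $M_{11}$, $M_{22}$, $M_{23}$ and $McL$ have good pairs.
\end{lemma}

\begin{pf}
All subgroup information is from~\cite{ATLAS}. Each group contains a subgroup $K\cong L_2(11)$, so by Lemma~\ref{uneven} we need only a suitable involution.

In $M_{11}$ and $M_{22}$ the subgroup $K$ is maximal. Its involutions are all conjugate in $K$, so if none were suitable they would form a union of components of the commuting graph of $G$. This contradicts Bender's theorem.

In $M_{23}$ the maximal subgroups of order divisible by $|K|$ form one class of subgroups $M_{22}$ and one of $M_{11}$. In $McL$ they form two classes of $M_{22}$ and one of $M_{11}$. In all four groups a Sylow $11$-subgroup has normaliser of order $55$, so $K$ lies in at most one member of each class. Each group has one class of involutions. The class multiplication constants show that an involution commutes with $12$, $50$, $98$ and $210$ others in $M_{11}$, $M_{22}$, $M_{23}$ and $McL$ respectively. Since $50+12<98$ and $50+50+12<210$, there is a suitable involution.
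\end{pf}

\section{$L_3(q)$ and $U_3(q)$}

\begin{lemma}
The groups $L_3(q)$, and the groups $U_3(q)$ for odd $q\ge 5$, have good pairs.
\end{lemma}

\begin{pf}
First let $G=L_3(q)$ with $q$ even. Let $\mu$ generate $\F_q^*$, and let $x_{ij}(\nu)$ denote the elementary matrices. Take
\[V=\langle x_{12}(1),x_{13}(1)\rangle,\qquad V'=\langle x_{21}(1),x_{31}(\mu)\rangle.\]
The additive groups $B_{ij}=\{\nu\mid x_{ij}(\nu)\in\langle V,V'\rangle\}$ satisfy $B_{ij}B_{jl}\subseteq B_{il}$ for distinct $i,j,l$. Since $1\in B_{12}\cap B_{21}$, we have $B_{13}=B_{23}$ and $B_{31}=B_{32}$. Thus $\mu\in B_{13}B_{32}\subseteq B_{12}$, so $\mu B_{13}\subseteq B_{13}$ and $B_{13}=\F_q$. The same inclusions now give $B_{ij}=\F_q$ for all $i\ne j$, so $\langle V,V'\rangle=SL_3(q)$. The products of $x_{12}(1)$ with the two generators of $V'$ have orders $3$ and $4$, also in $G$, so the pair is good.

Now let $q$ be odd, and let $K$ be the image of $SO_3(q)$ in $G$, with an uneven generating pair $(V,t)$. The other involutions commuting with $t$ are those whose axis lies in the $(-1)$-eigenspace of $t$. There are $q^2+q$ of them in $L_3(q)$, $q^2-q$ in $U_3(q)$, and at most $q+1$ in $K$. Unless $G=U_3(5)$, the subgroup $K$ is maximal~\cite[Tables~8.3, 8.5]{BHR}, so one of them is suitable.

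In $U_3(5)$ the subgroup $K\cong S_5$ is irreducible and has elements of order $6$. By~\cite{ATLAS} its maximal overgroups are therefore copies of $A_7$, of which there are three classes. The subgroups $S_5$ of $A_7$ are all conjugate and self-normalising. It follows that $N_G(K)=K$, and that $K$ lies in at most one member of each class. Now $t$ commutes with $8$ other involutions in each such $A_7$, and with at least $4$ in $K$. This accounts for at most $4+3\cdot 4=16$ of the $20$ in $G$, so again one is suitable.
\end{pf}

\section{$L_4(2^e)$, $U_4(2^e)$, $U_4(3)$ and $U_5(2)$}\label{higher}

\begin{lemma}
The groups $L_4(2^e)$, $U_4(2^e)$, $U_4(3)$ and $U_5(2)$ have good pairs.
\end{lemma}

\begin{pf}
The group $U_5(2)$ has a maximal subgroup $L_2(11)$, so the argument for $M_{11}$ in Lemma~\ref{spor} applies.

Let $G=L_4(q)$ or $U_4(q)$, with $q$ even. The subgroup $K=Sp_4(q)$ is maximal~\cite[Tables~8.8, 8.10]{BHR}. It is either $S_6$ or a simple group outside $\mathbb M$, so $K=\langle V,t\rangle$ for some four-group $V$ and involution $t$. There is a maximal totally isotropic subspace between the image and the kernel of $t-1$. In an adapted symplectic basis, $t$ thus lies in the elementary abelian subgroup of $G$ consisting of the matrices
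\[\begin{pmatrix}I&B\\0&I\end{pmatrix},\]
where $B$ is arbitrary for $L_4(q)$ and Hermitian for $U_4(q)$. Such a matrix lies in $K$ only if $B$ is symmetric, and there are non-symmetric choices of $B$ of both ranks $1$ and $2$. So there is a suitable $w$ for which $w-1$ and $t-1$ have different ranks. No automorphism of $G$ takes $t$ to $w$, so the pair is good by Lemma~\ref{bad}.

Finally let $G=U_4(3)\cong P\Omega_6^-(3)$. Let $e_1,\ldots,e_6$ be an orthonormal basis of $\F_3^6$, let ${\bf 1}=\sum e_i$, and let $D={\bf 1}^{\perp}/\langle{\bf 1}\rangle$. This is an irreducible $S_6$-module and a $4$-dimensional orthogonal space of minus type. Take the natural module for $G$ to be $D\perp\langle p_+\rangle\perp\langle p_-\rangle$, where $p_{\pm}$ has norm $\pm 1$. Let $S_6$ act trivially on $p_+$ and by the sign character on $p_-$. A transposition is then a product of two reflections in vectors of norm $-1$, so we obtain a subgroup $K\cong S_6$ of $G$.

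By~\cite{ATLAS}, the only maximal subgroups of $G$ containing a copy of $S_6$ are the stabilisers $U_4(2)$ of non-singular points. So the maximal overgroups of $K$ are the stabilisers of $\langle p_+\rangle$ and $\langle p_-\rangle$. The involution $t=(2\,3)(4\,5)$ of Lemma~\ref{uneven} is the product of the reflections in $e_2-e_3$ and $e_4-e_5$. Let $w$ be the product of the reflections in $e_2-e_3$ and $p_++p_-+e_1-e_6$. These three vectors are mutually orthogonal and have norm $-1$, so $w$ is an involution in $G$ commuting with $t$. It moves both $\langle p_+\rangle$ and $\langle p_-\rangle$, so it is suitable.
\end{pf}

We have now treated all of $\mathbb M$, so Theorem~\ref{fours} is proved.

\medskip\noindent{\sl Proof of Theorem~\ref{main}.}
Theorems~\ref{big} and~\ref{fours} cover all types except $1$, $2^{\sigma}$, $2^{\sigma}{\rm ex}$ and $5^{\sigma}$. Lemmas~\ref{invs}(a) and~\ref{neg} cover $2^{\sigma}$, and Theorem~\ref{jones} covers the rest. In these last four families a degenerate map has a cyclic or dihedral automorphism group, so non-degeneracy is automatic. \hfill$\square$

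\section{Infinite maps}\label{inf}

We now prove Theorem~\ref{infinite}. We may assume that $G$ is a quotient of $N$.

\subsection{Finitely generated $N$}

Let $\Lambda$ be the commensurator of $N$ in $\Gamma$. By Greenberg's theorem, in the form given in~\cite{KS}, an infinite finitely generated subgroup of a virtually free group has finite index in its commensurator. So $d=|\Lambda:N|$ is finite. Since $N_{\Gamma}(M)\le\Lambda$, we need only decide whether $N_{\Lambda}(M)=N$ for some kernel $M$. Write $\Lambda$ as a free product of $i$ copies of $V_4$, $j$ copies of $C_2$ and $l$ copies of $C_{\infty}$.

Conditions (a) and (b) are genuine obstructions. In (a), comparing Euler characteristics gives $d=2$ and $\Lambda\cong\Gamma$, so row $2^{\sigma}{\rm ex}$ of Table~\ref{tab} applies. In (b), every generating pair of $L_2(q)$ is inverted by an automorphism, by Macbeath and Singerman (see~\cite[Lemma~3.7]{Jon}). Assume from now on that neither holds.

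\medskip\noindent{\bf Case 1: $i$ is even or $j\ge 1$.}
As $\Lambda$ is not virtually cyclic, we can choose $f\le j$ with $i+f$ even and $i+f+2l\ge 2$. Take $i$ one-flag nodes, $j-f$ two-flag nodes and $(i+f)/2+l-1$ four-flag nodes. Leave $f$ flags fixed, and pair the others to form a connected graph, which has cycle rank $l$. This embeds $\Lambda$ with finite index in a new copy $\Gamma'$ of $\Gamma$.

Theorem~\ref{main}, applied to $N\le\Gamma'$, provides $M$ unless $N$ has type $2^{\sigma}{\rm ex}$ with $G\in\mathbb L$, or type $5^{\sigma}$ with $G\cong L_2(q)$. In the first case $\Lambda=N$, since (a) fails, and any $M$ will do. In the second, the three non-trivial cosets of $N$ in $\Gamma'$ invert a basis $S,S'$, transpose it, or do both~\cite[Table~2]{Jon}. Since (b) fails, the first of these cosets is not in $\Lambda$. So we may map $S$ and $S'$ to $x$ and $y$, which have different orders.

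\medskip\noindent{\bf Case 2: $i$ is odd and $j=0$.}
Here $\Lambda=V*\Lambda_0$, where $V\cong V_4$ and $\Lambda_0$ is infinite. Let $X$ be the set of $d$ cosets of $N$ in $\Lambda$. We lift the action of $\Lambda$ to $G\times X$, commuting with $G$, and so obtain homomorphisms $\theta_{\xi}$ for $\xi\in X$. The notion of rigidity and Lemma~\ref{orbit} carry over to $(\Lambda,X)$.

A subgroup of finite index in $\Lambda_0$ either has an infinite cyclic free factor, or has Euler characteristic at most $-1/2$ and maps onto $V_4*V_4$ or $C_2*C_2*C_2$. It therefore maps onto $\langle x\rangle$ or onto $H$, by Theorem~\ref{fours} and Lemma~\ref{invs}(a) when $H\cong L_2(7)$. Applying this to each orbit, we lift the action of $\Lambda_0$ so that, for every $\xi$, the image $K_{\xi}$ under $\theta_{\xi}$ of the stabiliser of $\xi$ in $\Lambda_0$ satisfies $x\in K_{\xi}\le H$.

Choose an orbit $O$ of $V$ and a point $\xi_0\in O$. For $R\in V$, put $(g,\xi)R=(g,\xi R)$ if $\xi\notin O$, and
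\[(g,\xi)R=(g\,u_{\xi}^{-1}h(R)u_{\xi R},\xi R)\quad\hbox{if }\xi\in O.\]
Here $u_{\xi_0}=y$, the other $u_{\xi}$ are $1$, and $h:V\to G$ is a homomorphism chosen as follows. If $|O|=1$, its image is $\langle y\rangle$. If $|O|=4$, it is trivial. If $|O|=2$, it has image of order $2$, and sends the involution fixing $O$ pointwise to an involution $t$ specified below.

Let $G_{\xi}$ be generated by the images under $\theta_{\xi}$ of the stabilisers of $\xi$ in $V$ and in the four groups $R\Lambda_0R^{-1}$, $R\in V$. If $\xi\notin O$ then $G_{\xi}\le H$. If $\xi\in O$ then $G_{\xi}$ contains $x$ and one of $y$ and $x^y$. Since $\langle x,x^y\rangle$ is normal in $G$, this gives $G_{\xi}=G$. So any $a\in N_{\Lambda}(N)/N$ which lifts must preserve $O$.

If $|O|=1$, this forces $a=1$. If $|O|=4$, then $\xi_0$ is the only point of $O$ at which omitting $R=1$ makes $G_{\xi}$ proper, so again $a=1$. If $O=\{\xi_0,\xi_1\}$ and $a\ne 1$, then $\theta_{\xi_0}=\alpha\circ\theta_{\xi_1}$ for some $\alpha\in\Aut G$. This $\alpha$ is determined, independently of $t$, by the groups $R\Lambda_0R^{-1}$ with $R\in\ker h$, and it must satisfy $\alpha(t)=t^y$. But $\alpha$ is not conjugation by $y$, since $\alpha(x)\in K_{\xi_0}\le H$ and $x^y\notin H$. So some choice of $t$ prevents $a$ from lifting.

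Different orbits $O$ give different kernels, and there are at least $d/4$ of them. Lemma~\ref{orbit} completes this case.

\subsection{Infinitely generated $N$}

Now $r=\infty$. We build an assignment by specifying finitely many voltages and values at a time. Begin so that closed walks $W_1,\ldots,W_m$ at a node $v$ have voltages generating $G$. By Lemma~\ref{orbit} there are only countably many requirements: we must avoid each of countably many kernels, and prevent each $a\ne 1$ from lifting. It is enough to show that any one requirement can be met by a finite extension.

A prescribed kernel, together with the $\theta(W_i)$, determines the voltage of every closed walk at $v$. Take such a walk using an unassigned site or link exactly once, and assign that site or link last. This avoids the kernel.

Given $a\ne 1$, first assign everything on the walks $aW_i$. Then at most one $\alpha$ can satisfy (\ref{lift}), and we may assume that there is one.

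Suppose that $c<\infty$, so that $\tau=\infty$. If $a$ fixes two nodes then each lies on a cycle, because a path joining them and its image under $a$ start with different links. So $a$ fixes only finitely many nodes, and moves some unassigned site $s$. For a walk which goes to $s$ and back, we can choose $t_s$ last so as to violate (\ref{lift}).

Suppose that $c=\infty$. Call a link $e$ on a cycle {\em stable\/} if, for every directed cycle $Z$ through $e$, the cycle $aZ$ traverses $e$ in the same direction as $Z$. We claim that only finitely many links are stable. Let $e$ be stable, and delete the finite set of links which lie on every cycle through $e$. The remaining components are arranged in a ring. The automorphism $a$ preserves this ring and its orientation, and rotates it non-trivially because it fixes no flag. Any other link on a cycle lies on a cycle within one component, which $a$ moves to a different component. So no such link is stable, proving the claim.

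There are therefore an unassigned link $e$ and a directed cycle $Z$ through $e$ such that $aZ$ either avoids $e$ or traverses it backwards. In the first case, choose the voltage $g$ of $e$ last, so that $\theta(Z)$ and $\theta(aZ)$ have different orders. In the second, let $W=PZP^{-1}$, where $P$ is a shortest path from $v$ to $Z$. Both $e$ and $a^{-1}e$ lie on $Z$, so $P$ and $aP$ avoid $e$. Once the other voltages are chosen, (\ref{lift}) for $W$ has the form
\[\alpha(b_1gb_2)=b_3g^{-1}b_4\]
with constants $b_i\in G$. If this held for all $g$, inversion would be an automorphism of $G$. So some choice of $g$ prevents $a$ from lifting. This proves Theorem~\ref{infinite}. \hfill$\square$

\end{document}
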